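\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Every convex body generates a Gabor Riesz basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\subset\R^d$, $d\ge1$, be a bounded set of positive measure whose boundary has measure zero. We prove that there is a periodic set $S\subset\R^{2d}$ such that $\{\chi_E(x-a)e^{2\pi i x\cdot b}\}_{(a,b)\in S}$ is a Riesz basis for $L^2(\R^d)$. The result covers every convex body. In particular it covers the disc and the triangle, which generate no orthogonal Gabor basis and carry no Riesz basis of exponentials. The same conclusion holds for every non-zero compactly supported step function.
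\end{abstract}

\maketitle

\section{Introduction}

Does the shape of a set restrict its use as the window of a Gabor basis? For orthogonal bases it does, and severely. We show that for Riesz bases it does not.

For $g\in L^2(\R^d)$ and a countable set $S\subset\R^{2d}$, write
$$\mathcal G(g,S)=\{g(x-a)e^{2\pi i x\cdot b}\}_{(a,b)\in S}.$$

\begin{definition}
The system $\mathcal G(g,S)$ is a \emph{Riesz basis} for $L^2(\R^d)$ if its synthesis operator
$$c\mapsto\sum_{(a,b)\in S}c_{a,b}\,g(x-a)e^{2\pi i x\cdot b}$$
is a bounded invertible map of $\ell^2(S)$ onto $L^2(\R^d)$. We call $S$ \emph{periodic} if it is a finite union of translates of a lattice $\alpha\Z^d\times\alpha'\Z^d$.
\end{definition}

Smooth windows are excluded from the start. By the Balian--Low theorem for arbitrary point sets (\cite{AFK14}, \cite{GOR15}), no window in the Feichtinger algebra generates a Riesz basis. Indicator functions escape this theorem, so for them the question becomes geometric.

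If $E$ tiles $\R^d$ by translations along $A$, and $B$ is the frequency set of an orthogonal basis of exponentials for $L^2(E)$, then $\mathcal G(\chi_E,A\times B)$ is an orthogonal basis. For convex bodies these two hypotheses are equivalent, by the theorem of Lev and Matolcsi \cite{LM22}. Iosevich and Mayeli \cite{IM18} asked what can be gained by allowing an arbitrary $S$. They proved that if $d\not\equiv1\pmod 4$, then no $S$ gives an orthogonal basis when $E$ is a symmetric convex body with a smooth boundary of non-vanishing curvature. Chung and Lai \cite{CL18} proved the same for non-symmetric convex polytopes in every dimension. Further results on orthogonal bases with indicator windows are in \cite{AAK20} and \cite{LaM19}.

When orthogonal bases are ruled out, one looks for Riesz bases. For exponentials this succeeds on finite unions of intervals \cite{KN15}, on bounded sets that multi-tile by a lattice (\cite{GL14}, \cite{K15}), and on centrally symmetric polytopes with centrally symmetric faces \cite{DL22}. It does not always succeed. Kozma, Nitzan and Olevskii \cite{KNO23} constructed a bounded set with no Riesz basis of exponentials, and Wan \cite{W26} and Ortega-Cerd\`a \cite{OC26} have recently shown that the disc and the triangle have none. For these two sets, then, both ingredients of the product construction are missing: there is no tiling, and there is no basis of exponentials even in the Riesz sense. We know of no earlier Gabor Riesz basis generated by either set.

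By a \emph{Jordan set} we mean a bounded subset of $\R^d$ whose boundary has measure zero. A \emph{step function} is a finite linear combination of indicator functions of Jordan sets. We prove the following.

\begin{theorem}\label{main}
Let $d\ge1$, and let $g$ be a step function on $\R^d$ which is not zero almost everywhere. Then there is a periodic set $S\subset\R^{2d}$ such that $\mathcal G(g,S)$ is a Riesz basis for $L^2(\R^d)$.

In particular this holds for $g=\chi_E$ whenever $E$ is a Jordan set of positive measure, and hence for every convex body in every dimension.
\end{theorem}

Two of the closing questions of \cite{IM18} ask whether a non-spectral set can be the window of an orthogonal Gabor basis, and whether every spectral set is one. For Riesz bases and Jordan sets, Theorem \ref{main} answers both affirmatively. It also shows that in the uniform norm the Balian--Low obstruction affects only an exceptional set of windows.

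\begin{corollary}\label{generic}
Let $Q\subset\R^d$ be a cube. In the space of Riemann integrable functions supported in $Q$, with the supremum norm, the functions that generate a Gabor Riesz basis contain an open dense set.
\end{corollary}

\begin{remark}
Some regularity of $E$ is necessary if $S$ is to be periodic. The time shifts of a periodic set are locally finite, and locally finitely many translates of a compact nowhere dense set leave an open set uncovered.
\end{remark}

\begin{remark}
The proof gives no useful estimate for the Riesz bounds, and it does not decide which convex bodies generate \emph{orthogonal} Gabor bases. See Section \ref{open}.
\end{remark}

\section{Proof of Theorem \ref{main}}

The argument has four steps.

\begin{itemize}
\item[i)] We take the frequencies to be cosets of a lattice. The problem becomes that of making finitely many infinite periodic matrices invertible simultaneously. The reduction, and the use of generic cosets, are as in the work on multi-tiling sets (\cite{GL14}, \cite{K15}). There the matrices are finite and a generic choice is enough. Here it only guarantees that a determinant is not identically zero on a torus, and we need it to have no zeros.

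\item[ii)] We partition $\R^d$ into bounded regions, ranked so that a translate of the window assigned to one region reaches only into regions of lower rank.

\item[iii)] Between consecutive regions we place two nearby translates of the window with almost equal frequencies. Such a pair can supply either region with a variable number of basis vectors. This compensates for the fluctuation in the number of lattice points in each region.

\item[iv)] We rescale the rows according to rank and let the frequencies in each pair coalesce. The matrix converges to a block diagonal matrix with finite blocks, and Hall's marriage theorem shows that the blocks are generically invertible.
\end{itemize}

The rescaling of rows according to the orders of vanishing of minors, used in Lemma \ref{scaling}, is a standard device in the theory of valuated matroids (\cite{DW92}, \cite{Mu00}). We prove what we need.

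We write $e(t)=e^{2\pi it}$. Distances are measured in the $\ell^\infty$ norm unless stated otherwise. Finite unions, intersections and differences of Jordan sets are Jordan sets, and for every Jordan set $Y$,
\begin{equation}\label{count}
\#\big((x+n^{-1}\Z^d)\cap Y\big)=n^d|Y|+o(n^d)\quad\text{as }n\to\infty,\ \text{uniformly in }x.
\end{equation}
The set $E=\{g\ne0\}$ is a Jordan set of positive measure, so it has interior points. The conclusion of the theorem is invariant under translations and dilations of $g$. We may therefore assume that
$$[-1,1]^d\subset E\subset(-D,D)^d$$
for an integer $D\ge2$. Translates of $E$ will be called \emph{tiles}, although they overlap. Put
$$R=dD(2D)^d,\qquad M=20DR.$$

\subsection{Reduction to finitely many periodic matrices}

Let $n$ be a positive integer, let $\Lambda=n^{-1}\Z^d$, and let $\Pi=[0,1/n)^d$. Given a finite list $\Sigma$ of pairs $\sigma=(a,\beta)\in\Lambda\times\R^d$, consider the family
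\begin{equation}\label{S}
S=\{(a+2Mk,\ \beta+nl):(a,\beta)\in\Sigma,\ k,l\in\Z^d\}.
\end{equation}
For $x\in\Pi$, let $T_x:\ell^2(\Sigma\times\Z^d)\to\ell^2(\Lambda)$ be the matrix with columns
$$v_{\sigma,k}(\lambda)=g(x+\lambda-a-2Mk)\,e\big(\beta\cdot(\lambda-2Mk)\big),\qquad\lambda\in\Lambda.$$
Each column is finitely supported, and $v_{\sigma,k}$ is the translate of $v_{\sigma,0}$ by $2Mk$. We identify the row $\lambda$ with the point $x+\lambda$ of $X=x+\Lambda$.

The matrix $T_x$ depends on $x$ only through the sequence $(g(x+\lambda))_{\lambda\in\Lambda}$, which we call the \emph{pattern} of $x$. Since $g$ has bounded support and takes finitely many values, only finitely many patterns occur.

\begin{lemma}\label{fibers}
If $T_x$ is invertible for almost every $x\in\Pi$, then $\mathcal G(g,S)$ is a Riesz basis for $L^2(\R^d)$.
\end{lemma}

\begin{proof}
For a finitely supported family of coefficients $c_{\sigma,k,l}$, let $f$ be the corresponding combination of elements of $\mathcal G(g,S)$, and put
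$$w_{\sigma,k}(x)=e\big(\beta\cdot(x+2Mk)\big)\sum_{l}c_{\sigma,k,l}\,e(nl\cdot x).$$
Since $e(nl\cdot\lambda)=1$ for $\lambda\in\Lambda$, we have
$$\big(f(x+\lambda)\big)_{\lambda\in\Lambda}=T_x\,w(x).$$
The map $c\mapsto n^{d/2}w$ extends to a unitary map onto $L^2(\Pi;\ell^2(\Sigma\times\Z^d))$, and $f\mapsto(f(x+\lambda))_\lambda$ is a unitary map onto $L^2(\Pi;\ell^2(\Lambda))$. Up to these maps and a constant, the synthesis operator is multiplication by $T_x$. There are finitely many patterns, so $T_x$ and $T_x^{-1}$ are essentially uniformly bounded. The synthesis operator is therefore invertible. In particular, the points listed in \eqref{S} are distinct.
\end{proof}

\subsection{A ranked partition of space}

Let $J=2^d$. Enumerate $\{0,1\}^d$ as $\xi_1,\dots,\xi_J$ so that consecutive points differ in exactly one coordinate, as in a Gray code. Say that $\xi\in\Z^d$ has \emph{rank} $i$ if $\xi\equiv\xi_i\pmod 2$, and put
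$$Q_\xi=M\xi+[-M/2,M/2]^d.$$
Two different cubes of the same rank are at distance at least $M$.

\begin{lemma}\label{partition}
There are partitions $\Z^d=\bigcup_\xi A_\xi$ and $\R^d=\bigcup_\xi W_\xi$, with $A_{\xi+2k}=A_\xi+2Mk$ and $W_{\xi+2k}=W_\xi+2Mk$, such that the following hold.
\begin{itemize}
\item[i)] Each $W_\xi$ is a finite Boolean combination of tiles $E+a$ with $a\in\Z^d$. We have $E+M\xi\subset W_\xi\subset E+A_\xi$, and $E+A_\xi$ lies within distance $2DR$ of $Q_\xi$.
\item[ii)] If $a\in A_\xi$, then almost every point of $E+a$ lies either in $W_\xi$ or in a region of strictly smaller rank.
\item[iii)] The graph on $A_\xi$ in which $a$ and $a'$ are joined when $|(E+a)\cap(E+a')\cap W_\xi|>0$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
Call $a\in\Z^d$ a \emph{seed} of $\xi$ if its distance from $M\xi$ is at most $M/2-D$. Initially, let $A_\xi$ be the set of seeds of $\xi$, and let $W_\xi$ be the union of their tiles. This union lies in the interior of $Q_\xi$, so the initial regions are disjoint. Tiles at adjacent points of $\Z^d$ overlap in positive measure, so iii) holds at this stage.

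Every other point $a\in\Z^d$ has $\ell^1$-distance between $1$ and $dD$ from the set of seeds. We treat these points in $R$ rounds, ordered first by that distance and then by the residue of $a$ modulo $2D$. Tiles treated in the same round are disjoint.

When $a$ is treated, an adjacent point of $\Z^d$ is either a seed or has been treated already. So $E+a$ meets some current region in positive measure. Among the regions that it meets in positive measure, choose one of highest rank, say $W_\xi$. Add $a$ to $A_\xi$, and add to $W_\xi$ all points of $E+a$ that do not yet belong to any region.

Each round extends $E+A_\xi$ by at most $2D$, so this set always stays within distance $2DR$ of $Q_\xi$. Since $M>4DR+2D$, no tile meets two different regions of the same rank. The choice of $\xi$ is therefore unique, and the construction is periodic. The tiles cover $\R^d$, so at the end the regions form a partition, and i) holds.

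Property ii) holds for $a$ immediately after it has been treated, and no point ever changes its region. Property iii) persists because a new tile meets the current $W_\xi$ in positive measure, and that set is covered by the tiles already assigned to $\xi$.
\end{proof}

Write $A_i=A_{\xi_i}$ and $W_i=W_{\xi_i}$. The set $W=W_1\cup\dots\cup W_J$ is a fundamental domain for $2M\Z^d$.

We share each point of $W_i$ equally among the tiles assigned to $W_i$ that cover it. That is, for $a\in A_i$ we put
$$\rho_a=\int_{W_i\cap(E+a)}\frac{dy}{\#\{a'\in A_i:y\in E+a'\}}.$$
Then $\sum_{a\in A_i}\rho_a=|W_i|$. By iii), there is $\kappa>0$ such that $\rho_a\ge\kappa$ for every $a$, and
\begin{equation}\label{slack}
|W_i\cap(E+A')|\ge\sum_{a\in A'}\rho_a+\kappa\qquad\text{whenever }\emptyset\ne A'\subsetneq A_i.
\end{equation}
Indeed, some edge of the graph joins $A'$ to its complement, and on the corresponding overlap the shares belonging to $A'$ add up to less than $1$. Fix
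$$\delta=\tfrac1{10}\min(\kappa,|E|).$$

\subsection{Pairs of nearby translates}\label{pairs}

Choose an integer $q\geq 1$ so large that translating $g$ by $1/q$ along any coordinate axis changes it only on a set of measure at most $\delta$. This is possible because $g$ is a step function.

Fix $1\le i<J$, and move a point $b$ along the segment from $M\xi_i$ to $M\xi_{i+1}$ in steps of length $1/q$. The segment is at distance $M/2>2DR+D$ from all cubes other than $Q_{\xi_i}$ and $Q_{\xi_{i+1}}$. Hence $E+b\subset W_i\cup W_{i+1}$ throughout. The quantity $|(E+b)\cap W_i|$ starts at $|E|$ and ends at $0$. So there are consecutive positions $b_i,b_i'\in q^{-1}\Z^d$ with
$$|(E+b_i)\cap W_i|>\tfrac12|E|\ge|(E+b_i')\cap W_i|.$$
Define the Jordan sets
$$P_i=(E+b_i)\cup(E+b_i'),\qquad Y_i=\{y:g(y-b_i)\ne g(y-b_i')\},\qquad Z_i=P_i\setminus Y_i.$$
On $Z_i$ the two translates of $g$ are equal and non-zero. The set $Y_i\subset P_i$ contains the symmetric difference of the two tiles, and $|Y_i|\le\delta$. With $y_i^-=|Y_i\cap W_i|$ and $y_i^+=|Y_i\cap W_{i+1}|$, it follows that
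\begin{equation}\label{sizes}
y_i^->0,\qquad y_i^-+y_i^+\le\delta,\qquad |Z_i\cap W_i|,\ |Z_i\cap W_{i+1}|\ge\tfrac12|E|-2\delta\ge3\delta.
\end{equation}
Since $E+b_i$ meets both regions, $P_i$ lies within distance $4DR$ of the midpoint of the segment. Different midpoints are at distance at least $M/2=10DR$. Therefore the sets $P_1,\dots,P_{J-1}$ are pairwise disjoint.

From now on $n$ is a sufficiently large multiple of $q$, so that all positions chosen so far belong to $\Lambda$. All $o(n^d)$ terms below are uniform in $x$, by \eqref{count}. We discard the null set of $x\in\Pi$ for which $X$ meets one of the exceptional null sets in Lemma \ref{partition} ii). The pattern of $x$ determines which rows belong to each of the sets $W_\xi$, $P_i$, $Y_i$ and $Z_i$. Hence every choice below that depends on $x$ can be made to depend only on its pattern.

Put
$$r_i=\big\lfloor(y_i^++\tfrac12y_i^-)n^d\big\rfloor\le\delta n^d.$$
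Choose $\beta_1,\dots,\beta_{2r_i}\in\R^d$ so that every square minor of the matrix $(e(\beta_j\cdot\lambda))$ is non-zero, where $\lambda$ ranges over the finite set $\Lambda\cap(P_i-\Pi)$. A generic choice works. Indeed, each minor is a non-zero trigonometric polynomial in the $\beta_j$, since its terms are distinct characters.

The $i$th \emph{pair} consists of the following $2r_i$ elements of $\Sigma$, which depend on a parameter $\eps$:
$$(b_i,\ \beta_j)\quad\text{and}\quad\big(b_i',\ \beta_j+\eps(\beta_{r_i+j}-\beta_j)\big),\qquad1\le j\le r_i.$$
Let $\Phi_i(\eps)$ be the matrix of the corresponding columns $v_{\sigma,0}$, restricted to their support $X\cap P_i$. Divide its rows into
$$L_i=X\cap P_i\cap W_i,\qquad H_i=X\cap P_i\cap W_{i+1}.$$
We record three properties of this matrix.

\begin{itemize}
\item[(a)] \emph{$\Phi_i(0)$ has rank $2r_i$.} At $\eps=0$, subtract each column at $b_i$ from the column at $b_i'$ with the same frequency. The differences are
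$$\big(g(x+\lambda-b_i')-g(x+\lambda-b_i)\big)\,e(\beta_j\cdot\lambda),$$
and their support is exactly $X\cap Y_i$. By \eqref{sizes}, we can choose $r_i$ rows in $Y_i$ and $r_i$ rows in $Z_i$. The resulting square matrix is block triangular with invertible diagonal blocks.

\item[(b)] \emph{The rows of $\Phi_i(0)$ in $H_i$ have rank at most $r_i+\#(H_i\cap Y_i)$.} This follows from the same subtraction.

\item[(c)] \emph{For each $0\le j\le2r_i$, some maximal minor of $\Phi_i(\eps)$ with exactly $j$ rows in $H_i$ is not identically zero.} By \eqref{sizes}, each of $H_i$ and $L_i$ has at least $2r_i$ rows in $Z_i$. Every maximal minor with all its rows in $Z_i$ is non-zero at $\eps=1$.
\end{itemize}

The next lemma converts these properties into the form we need. For a matrix $\Phi$ with $m$ columns and a set $I$ of $m$ rows, we write $\Phi_I$ for the corresponding minor.

\begin{lemma}\label{scaling}
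Let $\Phi(\eps)$ be a matrix with $m$ columns, with rows indexed by a disjoint union $H\cup L$, whose entries are analytic near $\eps=0$. Let $1\le h\le m$. Suppose that $\Phi(0)$ has rank $m$, and that its rows in $H$ have rank less than $h$. Suppose also that for every $0\le j\le m$, some minor $\Phi_I$ with $\#(I\cap H)=j$ is not identically zero.

Then there are $s>0$ and invertible matrices $C(\eps)$, defined for small $\eps>0$, with the following property. If $\Phi^s(\eps)$ is obtained from $\Phi(\eps)$ by multiplying the rows in $H$ by $\eps^{-s}$, then $\Phi^s(\eps)C(\eps)$ converges as $\eps\downarrow0$ to a matrix $\Psi$, and $\Psi_I\ne0$ for some $I$ with $\#(I\cap H)=h$.
\end{lemma}

\begin{proof}
Let $\nu_j$ be the least order of vanishing at $0$ of a minor $\Phi_I$ with $\#(I\cap H)=j$. These numbers are finite and non-negative. We have $\nu_j\ge1$ for $j\ge h$, and $\nu_{j_0}=0$ for some $j_0<h$.

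Consider the lower convex hull of the points $(j,\nu_j)$, $0\le j\le m$. Let $j_-<h\le j_+$ be the abscissae of two consecutive vertices, and let $s$ be the slope of the edge between them. The hull has height $0$ at $j_0<j_+$ and height $\nu_{j_+}\ge1$ at $j_+$. By convexity, $s>0$.

Now $\Phi^s_I=\eps^{-s\#(I\cap H)}\Phi_I$, and $\nu_j-sj$ is minimal at both $j_-$ and $j_+$. Choose row sets $I_\pm$ that realize $\nu_{j_\pm}$. Then $\Phi^s_I/\Phi^s_{I_-}$ has a finite limit for every $I$, and this limit is non-zero for $I=I_\pm$.

Let $C(\eps)$ be the inverse of the square submatrix of $\Phi^s(\eps)$ with rows $I_-$. The maximal minors of $\Phi^s(\eps)C(\eps)$ are these ratios. By Cramer's rule, each of its entries is $0$ or, up to sign, one of these ratios. So it converges to a matrix $\Psi$ with $\Psi_{I_-}\ne0$ and $\Psi_{I_+}\ne0$.

By the exchange lemma, one can pass from $I_-$ to $I_+$ by replacing one row at a time while keeping the rows of $\Psi$ independent. Each replacement changes $\#(I\cap H)$ by at most $1$, so the value $h$ is attained.
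\end{proof}

\subsection{Counting and matching}\label{matching}

Let $N_i=\#(\Lambda\cap W_i)$, and write
$$\#(X\cap W_i)=N_i+\Delta_i.$$
Then $\Delta_i=o(n^d)$. Since $W$ is a fundamental domain for $2M\Z^d$,
$$\sum_iN_i=(2Mn)^d,\qquad\sum_i\Delta_i=0.$$
Put $t_i=\lfloor\frac14y_i^-n^d\rfloor$ for $1\le i<J$, and $r_0=t_0=t_J=0$. Choose integers $m_a$, independent of $x$, with
\begin{equation}\label{mult}
\sum_{a\in A_i}m_a=N_i-t_i-(2r_{i-1}-t_{i-1}),\qquad 0\le m_a\le n^d\rho_a+o(n^d).
\end{equation}
To do this, take $m_a=\lfloor n^d\rho_a\rfloor$ for all but one $a\in A_i$, and let the sum determine the remaining one. It is non-negative because $t_i+2r_{i-1}\le3\delta n^d$ and $\rho_a\ge10\delta$.

We can now describe $\Sigma$. It consists of the $J-1$ pairs together with $m_a$ \emph{ordinary} elements $(a,\beta)$ for each $a\in A_1\cup\dots\cup A_J$. The ordinary frequencies will be chosen later. Summing \eqref{mult} over $i$ gives
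\begin{equation}\label{square}
\#\Sigma=(2Mn)^d=\#(X\cap W).
\end{equation}

Fix $x$. We ask the $i$th pair to account for $u_i$ rows in $W_i$ and $h_i$ rows in $W_{i+1}$, where
$$u_i=t_i+\Delta_1+\dots+\Delta_i,\qquad h_i=2r_i-u_i.$$
Observe that
$$u_i=\tfrac14y_i^-n^d+o(n^d),\qquad r_i-\#(H_i\cap Y_i)=\tfrac12y_i^-n^d+o(n^d).$$
Since $y_i^->0$, it follows for large $n$ that
$$r_i+\#(H_i\cap Y_i)<h_i\le2r_i.$$
By (a), (b) and (c), Lemma \ref{scaling} applies to $\Phi_i$ with $h=h_i$. It yields an exponent $s_i>0$, matrices $C_i(\eps)$, a limit $\Psi_i$, and a set $I_i\subset X\cap P_i$ such that $(\Psi_i)_{I_i}\ne0$. The set $I_i$ has $u_i$ rows in $W_i$ and $h_i$ rows in $W_{i+1}$. None of these objects depends on the ordinary frequencies.

\begin{lemma}\label{hall}
For each $1\le i\le J$, there is a bijection $\varphi$ from the ordinary elements $(a,\beta)$ with $a\in A_i$ onto
$$X_i=(X\cap W_i)\setminus(I_1\cup\dots\cup I_{J-1})$$
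such that $\varphi(a,\beta)\in E+a$.
\end{lemma}

\begin{proof}
With the conventions $h_0=u_J=0$, we have
$$\#X_i=N_i+\Delta_i-u_i-h_{i-1}=N_i-t_i-(2r_{i-1}-t_{i-1})=\sum_{a\in A_i}m_a.$$
By Hall's theorem, it suffices to show that $X_i\cap(E+A')$ has at least $\sum_{a\in A'}m_a$ points for every non-empty $A'\subset A_i$. For $A'=A_i$ this holds because $W_i\subset E+A_i$.

Suppose that $A'$ is a proper subset. At most $4\delta n^d$ rows have been removed from $X\cap W_i$, so \eqref{count} and \eqref{slack} give
$$\#\big(X_i\cap(E+A')\big)\ge n^d\sum_{a\in A'}\rho_a+(\kappa-4\delta)n^d-o(n^d).$$
For large $n$ this is at least $\sum_{a\in A'}m_a$, by \eqref{mult}.
\end{proof}

\subsection{Conclusion of the argument}

We now fix $n$ large enough for all of the above. For a given $x$, put
$$p_1=0,\qquad p_{i+1}=p_i+s_i,$$
so that $p_1<p_2<\dots<p_J$. Let $T_x(\eps)$ be the matrix associated with $\Sigma$. For small $\eps>0$, let $\widetilde T_x(\eps)$ be obtained from it by the following operations, performed in the same way in every period.
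\begin{itemize}
\item[i)] Multiply each row that lies in a region of rank $i$ by $\eps^{-p_i}$.
\item[ii)] Multiply each ordinary column with $a\in A_i$ by $\eps^{p_i}$.
\item[iii)] Multiply the block of columns of the $i$th pair on the right by $\eps^{p_i}C_i(\eps)$.
\end{itemize}
For each fixed $\eps$, these operations are bounded and boundedly invertible. So $T_x(\eps)$ is invertible if and only if $\widetilde T_x(\eps)$ is.

Let $\eps\downarrow0$, and consider the columns with $k=0$. By Lemma \ref{partition} ii), an ordinary column with $a\in A_i$ is supported in $W_i$ and in regions of ranks $j<i$. Its entries in $W_i$ are unchanged, and its other entries acquire factors $\eps^{p_i-p_j}\to0$. So it converges to its restriction to $W_i$. The columns of the $i$th pair become $\Phi_i^{s_i}(\eps)C_i(\eps)$. They converge to $\Psi_i$, which is supported in $W_i\cup W_{i+1}$.

All other columns are translates of these finitely many finitely supported vectors. Hence $\widetilde T_x(\eps)$ converges in operator norm. Every limiting column with $k=0$ is supported in $W$, and the sets $W+2Mk$ partition $\R^d$. The limit is therefore a direct sum of copies of one finite matrix $B_x$, with rows $X\cap W$ and columns $\Sigma$. By \eqref{square}, this matrix is square.

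We claim that $\det B_x$ is a non-zero trigonometric polynomial in the ordinary frequencies. Expand it along the ordinary columns. The terms are indexed by the injections $\varphi$ of the ordinary elements into the rows. The term of $\varphi$ is a constant multiple of the character
$$\prod_{\sigma\ \text{ordinary}}e\big(\beta_\sigma\cdot(\varphi(\sigma)-x)\big),$$
and different injections give different characters. Take the injection supplied by Lemma \ref{hall}. The rows it leaves unused are $I_1\cup\dots\cup I_{J-1}$. Since the sets $P_i$ are disjoint, the coefficient of its character is
$$\pm\prod_{\sigma\ \text{ordinary}}g\big(\varphi(\sigma)-a_\sigma\big)\ \prod_{i=1}^{J-1}(\Psi_i)_{I_i}\ne0.$$
This proves the claim.

There are finitely many patterns, so we can choose the ordinary frequencies to make all the matrices $B_x$ invertible at once. The invertible operators form an open set. Hence, for each pattern, $\widetilde T_x(\eps)$ and $T_x(\eps)$ are invertible for all sufficiently small $\eps>0$. Fix one $\eps$ that works for every pattern. By Lemma \ref{fibers}, the periodic set \eqref{S} gives a Riesz basis, and Theorem \ref{main} is proved. \qed

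\begin{remark}
The exponents $s_i$ and the limiting blocks depend on $x$, but the set $S$ does not, because the rescalings serve only to prove invertibility. The hypothesis that $g$ is a step function gave us finitely many patterns, and it made two nearby translates of $g$ agree exactly outside a small set. Both properties fail for smooth windows, as the Balian--Low theorem leads one to expect.
\end{remark}

\subsection{Proof of Corollary \ref{generic}}

Let $f$ be a real Riemann integrable function on $Q$. The boundary of $\{x\in Q:f(x)>t\}$ is contained in the union of $\partial Q$, the set of discontinuities of $f$, and $\{x\in Q:f(x)=t\}$. So it is a null set for all but countably many $t$. It follows that the step functions which are not almost everywhere zero are dense in the space under consideration.

Let $g$ be such a step function, and let $S$ be given by Theorem \ref{main}. The description of the synthesis operator in the proof of Lemma \ref{fibers} is valid for any bounded window $f$ supported in $Q$. It shows that the synthesis operator of $\mathcal G(f,S)$ has norm at most $C\|f\|_\infty$, where $C$ depends only on $S$ and $Q$. This operator is linear in the window. Hence $\mathcal G(g+f,S)$ is a Riesz basis whenever $\|f\|_\infty$ is small enough. \qed

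\section{Open problems: Riesz bases and Gabor windows}\label{open}

The assumption that the boundary has measure zero is what makes the lattice point count \eqref{count} uniform in $x$. We do not know whether it can be dropped. For compact nowhere dense sets, non-periodic sets $S$ would be needed.

\begin{question}
Does the indicator function of every bounded set of positive measure generate a Gabor Riesz basis? Is this true at least for bounded open sets?
\end{question}

In our construction, different time shifts carry different sets of frequencies, and the proof depends on this freedom.

\begin{question}
Is there a Riesz basis $\mathcal G(\chi_E,S)$, with $E$ a disc or a triangle, in which $S$ is a lattice, or a product $A\times B$?
\end{question}

By Theorem \ref{main}, every convex body $K$ has a finite invariant $c(K)\ge1$, the infimum of the condition numbers of the synthesis operators of its Gabor Riesz bases. It is an affine invariant, and it equals $1$ for bodies that tile by translations. The problem of \cite{IM18} thus acquires a quantitative form.

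\begin{question}
Is $c(K)>1$ for every convex body that does not tile by translations? How does $c(K)$ grow with the dimension when $K$ is the Euclidean ball?
\end{question}

\end{document}
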